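# Holography with Inside Reference Points for Samples without Orientational Order

Claude

*Autonomous unpublished manuscript*

**Abstract**

Atomic resolution holography images the neighbours of a selected element, provided that all atoms of this element have identical and identically oriented surroundings. We show theoretically that both requirements can be lifted. An atom that absorbs one wave and emits another records an inverse and a normal hologram of the same environment. Their product survives orientational averaging and makes the count rate depend on the source–sample–detector angle. For weak scattering we give an exact inversion of this signal to the angular part of the triplet correlation around the selected atoms, for arbitrary disorder. For mixtures of rigid clusters of point atoms we prove that one fluorescence line suffices. For electrons in potentials with Coulomb nuclei we prove a reconstruction formula that includes the object–object term and all orders of multiple scattering. For generic mixtures the last two results give the 3D geometry of every site separately, up to rotation and reflection.

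**Introduction**

Bond angles decide many properties of glasses, liquids and molecules in solution. They are hard to measure, because ordinary diffraction from an isotropic sample yields only distances. Holography with inside reference points gives directions as well. In the normal mode an atom of the sample is the source [2,3], and in the inverse mode it is the detector [4]. Faigel et al. [1] reviewed the method and listed its conditions. The first is that the reference atoms share one environment and one orientation. Their treatment of hard x-rays also omits multiple scattering and the object–object term.

Multiple energy transforms [5], fitting algorithms [6] and single-pulse measurements [7] have widened the scope of the method (see also [8]). All of them need orientational order. Averaging one hologram over orientations leaves a fine structure in energy, from which only neighbour distances are obtained [9].

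In this paper we remove the requirement by using both modes in a single event. We first describe the measurement and compare it with related techniques. We then solve the inverse problem for hard x-rays and for electrons, and finally estimate the size of the effect.

**1. Holography using the same atom as detector and source**

Place a selected atom at the origin. Let $\psi(x;\mathbf k)$ be the total scalar wave produced by the plane wave $e^{i\mathbf k\cdot x}$, with $\mathbf k=k\mathbf n$. The inverse hologram is $I(\mathbf k)=|\psi(0;\mathbf k)|^2$. By reciprocity, the normal hologram at wave number $k'$, seen in the direction $-\mathbf n'$, is $I(k'\mathbf n')$. We assume the following.

i. Excitation and emission are pointlike, isotropic and mutually incoherent. Their joint cross section $\sigma(k,k')$ is the same for all selected atoms and need not be known.

ii. The environment does not change between the two steps.

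iii. The environments have radius at most $R$, and their statistical distribution is rotation invariant. They need not be equal.

iv. Different atoms emit incoherently, $k$ and $k'$ are well defined, and the source and detector are in the far field.

Let $\langle\cdot\rangle$ denote the average over selected atoms. The count rate is

$$W(k,k',\theta)=\sigma(k,k')\,\langle I(k\mathbf n)\,I(k'\mathbf n')\rangle,\qquad \cos\theta=\mathbf n\cdot\mathbf n'. \tag{1}$$

No coincidence detection is involved. An overbar will denote the mean over directions. Dividing by $\overline W$ removes $\sigma$ and defines the data:

$$C=W/\overline W-1=\sum_{l\ge1}(2l+1)\,C_l(k,k')\,P_l(\cos\theta).$$

Take real spherical harmonics with $\overline{Y_{lm}^2}=1$, and put $J_{lm}(k)=\overline{Y_{lm}I}$. The average of $Y_{lm}(\mathbf n)Y_{l'm'}(\mathbf n')$ over a common rotation is $\delta_{ll'}\delta_{mm'}P_l(\cos\theta)$. Hence, for any strength of scattering,

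$$C_l=\frac{w_l}{w_0},\qquad w_l=\frac1{2l+1}\sum_m\langle J_{lm}(k)J_{lm}(k')\rangle . \tag{2}$$

We call the sample a *finite mixture* if it consists of randomly rotated copies of finitely many rigid clusters. Let the neighbours be at $x_j=r_j\hat x_j$, with positive scattering weights $a_j$. Our aim is to recover

$$T_l(r,r')=\Big\langle\sum_{i:\,r_i=r}\ \sum_{j:\,r_j=r'}a_ia_j\,P_l(\hat x_i\cdot\hat x_j)\Big\rangle ,\qquad l\ge1. \tag{3}$$

**Lemma.** *For a finite mixture, the $T_l$ determine all triples $(r_i,r_j,\hat x_i\cdot\hat x_j)$ that occur, with their total weights. If all the $r_j$ in the mixture are different, the $T_l$ determine the number of cluster types and the geometry of each, up to rotation and reflection.*

*Proof.* For fixed $r,r'$, the $T_l$ are the Legendre moments of a finite sum of point masses on $[-1,1]$. Two such measures with equal moments for $l\ge1$ differ by a constant density, which must vanish.

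Now let the radii be different. Two atoms belong to the same cluster exactly when the measure for their radii is nonzero. That measure is then one mass at $\hat x_i\cdot\hat x_j$. This gives the Gram matrix $x_i\cdot x_j$ of each cluster, which fixes the cluster up to an orthogonal map. ∎

**2. Comparison with related techniques**

EXAFS is sensitive to bond angles through multiple scattering [10]. Its spectrum depends on one variable, however, and the angles are found by fitting a model.

The idea that angular products survive orientational averaging is due to Kam [11], and Eq. (2) has the algebraic form of his correlation function. His method correlates pixels within many diffraction snapshots. For liquids and glasses it gives a mixture of three- and four-atom terms [12]. In Eq. (1) the atom itself forms the product, so a time-averaged intensity suffices. Both bonds in Eq. (3) start at the selected element.

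Bendory et al. [13] showed that second moments of cryo-electron micrographs determine a generic set of point atoms. The Gram matrix step of the Lemma is the one they use.

Miller and Sorensen [14] noted that interference occurs on both the incoming and the outgoing path in fluorescence holography. They discarded the outgoing part by averaging over exit directions. Correlated entrance and exit paths are also known from the enhanced backscattering of ions in noncrystalline solids [15]. To our knowledge, the orientational average of the product of the two holograms has not been inverted before.

For strong scattering, the closest mathematical question is the recovery of a potential from one inside source. Rakesh and Salo [16] list it as open in 3D beyond small potentials, even with known phases and orientation. They solve it with a second, incoming wave. Section 4 recovers only the nuclear part of the potential, but needs neither smallness, phases nor orientation.

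**3. Hard x-ray holography of isotropic samples**

As in [1], we keep single scattering only. For an electron density $\rho$ around the selected atom, $I=1+\chi$, where

$$\chi(\mathbf k)=-2r_e\int\rho(x)\,\frac{\cos(kr+\mathbf k\cdot x)}{r}\,d^3x,\qquad r=|x|,$$

and $r_e$ is the classical electron radius. We use

$$\overline{Y_{lm}(\mathbf n)e^{ik\mathbf n\cdot x}}=i^lj_l(kr)Y_{lm}(\hat x),\qquad i^lj_l(z)=\frac{e^{iz}-(-1)^le^{-iz}}{2iz}+O\big(\min(z^{-1},z^{-2})\big), \tag{4}$$

and define

$$h_l(z)=\operatorname{Re}\,[\,i^le^{iz}j_l(z)]=j_l(z)\cos\Big(z+\frac{l\pi}2\Big)=\frac{\sin2z}{2z}+O\big(\min(1,z^{-2})\big). \tag{5}$$

For $l\ge1$ this gives $J_{lm}=-2r_e\int\rho\,Y_{lm}(\hat x)h_l(kr)\,d^3x/r$.

The triplet correlation of the selected atom and two further points is

$$\langle\rho(x)\rho(x')\rangle=\sum_{l\ge0}(2l+1)\,g_l(r,r')\,P_l(\hat x\cdot\hat x').$$

Its dependence on the bond angle is carried by the terms $l\ge1$. Equation (2) becomes

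$$C_l(k,k')=(8\pi r_e)^2\iint g_l(r,r')\,h_l(kr)\,h_l(k'r')\,rr'\,dr\,dr'. \tag{6}$$

The omitted terms are of third order in $r_e$. Results 1 and 2 refer to the model (6).

We first let both wave numbers vary. Write $\widehat F(s,s')=\int_0^\infty\!\int_0^\infty F(u,u')u^{s-1}u'^{\,s'-1}du\,du'$ for the Mellin transform, and set

$$m_l(s)=(-1)^l\,2^{-s}\cos\frac{\pi s}{2}\;\frac{\Gamma(1-s)\,\Gamma(l+s)}{\Gamma(l+2-s)}.$$

**Result 1 (arbitrary disorder).** *For any ensemble of uniformly bounded densities satisfying iii, and every $l\ge1$,*

$$g_l(r,r')=\frac{1}{(8\pi r_e)^2}\iint\frac{\widehat C_l(s,s')}{m_l(s)\,m_l(s')}\;r^{s-2}r'^{\,s'-2}\,\frac{ds\,ds'}{(2\pi i)^2}. \tag{7}$$

*The integrals run along $\operatorname{Re}s=\operatorname{Re}s'=1/2$ and converge in mean square. Any open set of pairs $(k,k')$ already determines $g_l$. Moreover,*

$$\iint C_l^2\,kk'\,dk\,dk'=(2\pi r_e)^4\iint\frac{\tanh(\pi\tau/2)}{\tau}\,\frac{\tanh(\pi\tau'/2)}{\tau'}\,\big|\widehat g_l(1+i\tau,1+i\tau')\big|^2d\tau\,d\tau'. \tag{8}$$

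Equation (8) also applies to the difference of two samples, so it measures the stability of the inversion from complete data. The variable $\tau$ is the frequency conjugate to $\ln r$. Errors grow only as its square root in each radial variable, and the amplification does not depend on $l$. The transform for a single hologram is closely related to Cormack's transform over confocal paraboloids, whose inversion is known [17].

*Proof.* We have $h_l(z)=\frac12\int_{-1}^1\cos[z(1+t)]P_l(t)\,dt$. For $0<\operatorname{Re}s<1$,

$$\int_0^\infty z^{s-1}h_l(z)\,dz=\frac12\,\Gamma(s)\cos\frac{\pi s}2\int_{-1}^1(1+t)^{-s}P_l(t)\,dt=m_l(s).$$

For the first equality, insert $e^{-\epsilon z}$ and let $\epsilon\to0$ by dominated convergence. For the second, use Rodrigues' formula and integrate by parts $l$ times, which leaves a beta integral.

In this strip the Mellin transform of (6) converges absolutely and equals

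$$\widehat C_l(s,s')=(8\pi r_e)^2\,m_l(s)\,m_l(s')\,\widehat g_l(2-s,2-s').$$

Since $m_l$ has no zeros there, (7) follows. The right side of (6) is entire in $k$ and $k'$, so an open set of data fixes it.

For (8), consider $H_lu(k)=\int u(r)h_l(kr)\,r\,dr$, with $u$ smooth and compactly supported in $(0,\infty)$. By (5), $H_lu$ is bounded and is $O(k^{-2})$. The identity $\widehat{H_lu}(s)=m_l(s)\widehat u(2-s)$ therefore continues to $s=1+i\tau$. There the two gamma functions containing $l$ are complex conjugates. With $|\Gamma(i\tau)|^2=\pi/(\tau\sinh\pi\tau)$ we get

$$|m_l(1+i\tau)|^2=\frac{\pi\tanh(\pi\tau/2)}{8\tau}.$$

This is bounded, so Parseval's identity for $H_l$ extends by density to $L^2(r\,dr)$. Applying it in both variables gives (8). ∎

Varying $k'$ requires an emission process with a continuous spectrum. With fluorescent radiation $k'$ is fixed. For rigid clusters, the discreteness of the atoms makes up for the lost variable.

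**Result 2 (one fluorescence line).** *Fix $k'$. Among finite mixtures of point atoms, $\rho=\sum_j a_j\delta(x-x_j)$, with $\sin2k'r_j\ne0$ for all $j$, the data $C$ on any interval of incident wave numbers determine every $T_l$. The conclusions of the Lemma therefore hold.*

*Proof.* Let $\Delta T_l$ be the difference between two mixtures with equal data. By (6) and analyticity in $k$,

$$\sum_{r,r'}\Delta T_l(r,r')\,\frac{h_l(kr)\,h_l(k'r')}{rr'}=0\qquad(k>0,\ l\ge1).$$

The sum is finite. By (5), the functions $k\,h_l(kr)$ approach sines of different frequencies as $k\to\infty$, so they are linearly independent. Thus, for each $r$ and all $l\ge1$,

$$\sum_{r'}\Delta T_l(r,r')\,j_l(k'r')\cos(k'r'+l\pi/2)/r'=0. \tag{9}$$

Suppose that $r_*$ is the largest $r'$ for which $\Delta T_l(r,r')$ does not vanish for all $l$. As $l\to\infty$, we have $j_l(z)\sim z^l/(2l+1)!!$. The $\Delta T_l$ are bounded in $l$. By assumption, $|\cos(k'r_*+l\pi/2)|$ is bounded away from zero. Equation (9) therefore forces $\Delta T_l(r,r_*)$ to decay exponentially in $l$.

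The signed measure with these Legendre moments then has a continuous density. It is also a finite sum of point masses, so it is zero. This is a contradiction. ∎

For a given sample the condition excludes only a discrete set of $k'$. Some such condition is necessary: a centrosymmetric shell with $\cos k'r=0$ has no normal hologram, because its real and twin images cancel.

**4. Electron holography with multiple scattering**

Electrons scatter strongly, so we now make no weak scattering approximation. With lengths in Bohr radii, each cluster is described by $(-\Delta+V)\psi=k^2\psi$, where

$$V(x)=\eta(|x|)\Big[U(x)-\sum_{j=0}^{N}\frac{2Z_j}{|x-x_j|}\Big],\qquad x_0=0. \tag{10}$$

The screening potential $U$ is any real $C^2$ function and is unknown. The smooth cutoff $\eta$ equals 1 on an open ball containing the nuclei and vanishes beyond $R$. There is no restriction on $N$, on the charges $Z_j>0$, or on the size of $U$.

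Let $D=k\,\partial_k$. Choose a smooth window $\varphi$ with compact support in $(0,\infty)$ and integral 1. For $r>0$ define

$$M_rF=\frac1K\int\varphi(k/K)\;k\,\sin(2kr)\;D^2F(k)\,dk .$$

Define $M'_{r'}$ in the same way in the variable $k'$. Its window may be different, so that only $k'<k$ is used.

**Result 3 (all orders of scattering).** *For every finite mixture of potentials (10), and fixed $l\ge1$ and $r,r'>0$,*

$$M_rM'_{r'}\,C_l=T_l(r,r')+O(K^{-1/3}\ln K)\qquad(K\to\infty), \tag{11}$$

*with weights $a_j=Z_j$. The data on any open set of pairs $(k,k')$ determine every $T_l$, so the Lemma applies to the nuclei. If instead $k'$ is fixed, then*

$$M_r\,C_l=-\frac{\big\langle\sum_{j:\,r_j=r}Z_j\,\overline{I(k'\mathbf n')P_l(\mathbf n'\cdot\hat x_j)}\big\rangle}{\langle\,\overline{I(k'\mathbf n')}\,\rangle}+O(K^{-1/3}\ln K). \tag{12}$$

Equation (11) says that after two EXAFS-like transforms the laboratory angle $\theta$ becomes the bond angle. Equation (12) says that scanning the incident energy acts like aligning the sample. It returns the exact normal hologram, averaged only about the axis of a chosen bond.

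The proof follows the principle that the leading singularities of a potential appear in its Born term [18]. Here the nuclear signal in $J_{lm}$ is of order $k^{-3}$, far below the direct bounds on multiple scattering. We show that it dominates after two applications of $D$.

*Proof.* Throughout, $k$ is comparable to $K$ and large. The sign $\lesssim$ hides constants independent of $K$. Put $d(x)=\min_j|x-x_j|$.

We also use the potential in which each $|x-x_j|$ is replaced by $(|x-x_j|^2+\lambda^2)^{1/2}$. Its derivatives of order $n\le2$ are $\lesssim(d+\lambda)^{-n-1}$. The estimates of Steps 1–3 are uniform in $0\le\lambda\le1$.

*Step 1: two kernel estimates.* For kernels $A,B$ and a function $F$, write

$$\|A\|=\sup_{x\ne y}|x-y|\,|A(x,y)|,\qquad (AFB)(x,y)=\int A(x,z)F(z)B(z,y)\,d^3z,$$

and put $\kappa_q(F)=\sup_x\int|F(z)|\,|x-z|^{-q}d^3z$. The triangle inequality gives

$$\|AFB\|\le2\kappa_1(F)\,\|A\|\,\|B\|. \tag{13}$$

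Fix a harmonic $Y=Y_{lm}$, allowing $l=0$, and set

$$G_0(x,y)=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad S_\pm(x,y)=\frac{e^{\pm ik|x-y|}}{|x-y|}\,Y\Big(\frac{x-y}{|x-y|}\Big).$$

Suppose that $F$ is Lipschitz, is supported in $\{|z|\le R,\ d\ge\delta\}$, and satisfies $|F|+d|\nabla F|\lesssim d^{-p}$ with $p=1$ or $2$. Then

$$\|G_0FS_\pm\|\lesssim\delta^{-p}/k . \tag{14}$$

To see this, use the coordinates $u_\pm=|x-z|\pm|z-y|$ and the azimuth $\alpha$ about the line $xy$. In them

$$\frac{d^3z}{|x-z|\,|z-y|}=\frac{du_+\,du_-\,d\alpha}{2|x-y|},$$

and the phase is $ku_\pm$. Integrate by parts in $u_\pm$ with the other two coordinates fixed.

The path is an arc of a hyperbola or an ellipse with foci $x,y$. It is convex, so its length inside any ball of radius $b$ is at most $2\pi b$. Summing over dyadic shells around the nuclei bounds the variation of $F$ along it by a multiple of $\delta^{-p}$. The direction of $z-y$ turns monotonically through at most $\pi$, so $Y$ has bounded variation. The integral along the path, including its end terms, is thus $\lesssim\delta^{-p}/k$. On the support of $F$ the other $u$ ranges over an interval of length at most $4R$. This proves (14).

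Below, "splitting at $\delta$" means using a cutoff with gradient $\lesssim1/\delta$. It produces a near part supported in $d\le2\delta$ and a far part supported in $d\ge\delta$.

*Step 2: the full wave.* Split $V$ at $\delta=k^{-1/2}$. The near part has $\kappa_1\lesssim\delta$, and the far part obeys (14) with $p=1$. Hence $\|G_0VG_0\|\lesssim k^{-1/2}$.

Group the factors $G_0$ in pairs in the Born series $G=\sum_n(-G_0V)^nG_0$ and apply (13). The series converges for large $k$, a classical fact [19], and

$$\|G-G_0\|\lesssim k^{-1/2}. \tag{15}$$

Sending $y$ to infinity gives $|\psi-e^{i\mathbf k\cdot x}|\lesssim k^{-1/2}$, uniformly in $x$ and $\mathbf n$. In particular,

$$J_{00}=1+O(K^{-1/2}),\qquad J_{lm}=O(K^{-1/2})\quad(l\ge1). \tag{16}$$

Smoothing the nuclei changes $V$ by a function with $\kappa_1\lesssim\lambda$. By the resolvent identity it changes $\psi$, and hence $C_l$, by $O(\lambda)$. Integration by parts gives $|M_rF|\lesssim K^3\sup|F|$, the supremum being over the window. We may therefore take $\lambda=K^{-7}$, at a cost $O(K^{-1})$ in (11) and (12). The potential is then $C^2$.

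*Step 3: the angular mean.* Let $\Phi(x,y)=\overline{Y\,\psi(x)\psi(y)^*}$, so that $J:=J_{lm}=\Phi(0,0)$. Let $E$ be the same kernel for $V=0$. Both kernels are uniformly bounded. By (4), $\|E\|\lesssim k^{-1}$ and

$$E=\frac{S_+-(-1)^lS_-}{2ik}+O\big((k|x-y|)^{-3/2}\big).$$

For the remainder we use

$$\frac{|x-y|}{|x-z|\,|z-y|^{3/2}}\le\frac{2}{|z-y|^{3/2}}+\frac1{|x-z|^{3/2}}.$$

For $F$ as in (14) it follows that

$$\|G_0FE\|\lesssim\delta^{-p}k^{-2}+\kappa_{3/2}(F)\,k^{-3/2}. \tag{17}$$

Since $\kappa_{3/2}(V)\lesssim1$, the splitting of Step 2 gives $\|G_0VE\|\lesssim k^{-3/2}$. By (13) and (15), the same bound holds for $GVE$. Now $\Phi=(1-GV)E(1-VG^\dagger)$, and $E$ is Hermitian. Therefore

$$\|\Phi-E\|\lesssim k^{-3/2}. \tag{18}$$

*Step 4: two derivatives.* Replacing $k$ by $e^\beta k$ has the same effect on $\psi(0)$ as replacing $V(x)$ by $e^{-2\beta}V(e^{-\beta}x)$. The first two $\beta$ derivatives of this potential at $\beta=0$ are

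$$V_1=-(2+x\cdot\nabla)V,\qquad V_2=(2+x\cdot\nabla)^2V .$$

The resolvent identity gives $D\psi(0)=-(GV_1\psi)(0)$ and $D^2\psi(0)=(-GV_2\psi+2GV_1GV_1\psi)(0)$. With all kernels evaluated at $(0,0)$, we obtain the exact formulas

$$DJ=-2\operatorname{Re}GV_1\Phi,$$

$$D^2J=-2\operatorname{Re}GV_2\Phi+4\operatorname{Re}GV_1GV_1\Phi+2\,GV_1\Phi V_1G^\dagger . \tag{19}$$

Consider the terms with one factor $V_1$ or $V_2$. Near the origin $|V_1|+|V_2|\lesssim1/|x|$. Since $\Phi$ and $E$ are bounded, the ball $|x|<K^{-2}$ contributes $O(K^{-2})$. Outside it,

$$\int(|V_1|+|V_2|)\,|x|^{-2}d^3x\lesssim\ln K .$$

These terms are therefore $O(K^{-1}\ln K)$. By (15) and (18), replacing $G,\Phi$ by $G_0,E$ changes them by $O(K^{-3/2}\ln K)$.

Consider next the two terms containing $V_1$ twice. Since $|V_1|\lesssim|x|/d^2$, their integrands are bounded by a multiple of

$$K^{-1}\,d(x)^{-2}\,|x-y|^{-1}\,d(y)^{-2},\qquad |x|,|y|\le R.$$

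This is integrable, because $\int_{|y|\le R} d(y)^{-2}|x-y|^{-1}d^3y\lesssim1+|\ln d(x)|$. Replacing $G,\Phi$ by $G_0,E$ therefore costs $O(K^{-3/2})$.

Now split both factors $V_1$ at $\delta=K^{-1/3}$. By the same bound, the terms with a near part are $O(K^{-1}\delta\ln K)$. The far part $F$ satisfies (14) with $p=2$, and $\kappa_{3/2}(F)\lesssim\delta^{-1/2}$. Equations (14) and (17) give

$$\|G_0FG_0\|\,\|E\|\lesssim K^{-4/3},\qquad\|G_0FE\|\,\|G_0\|\lesssim K^{-4/3}.$$

The remaining integration contributes $\int|F(y)|\,|y|^{-2}d^3y\lesssim\ln K$. Both terms are thus $O(K^{-4/3}\ln K)$.

Let $J^B=-2\operatorname{Re}(G_0VE)(0,0)$ be the single scattering term. The same scaling gives $D^2J^B=-2\operatorname{Re}(G_0V_2E)(0,0)$. We have shown that

$$D^2J=D^2J^B+O(K^{-4/3}\ln K),\qquad |DJ|+|D^2J|\lesssim K^{-1}\ln K. \tag{20}$$

*Step 5: the single scattering term.* Let $l\ge1$. In $M_rJ^B$ we may return to $\lambda=0$, at a cost $O(K^3\lambda)$. We have

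$$J^B=-2\int_0^\infty u\,v(u)\,h_l(ku)\,du,\qquad v(u)=\overline{Y(\mathbf n)V(u\mathbf n)}.$$

The central nucleus does not contribute to $v$. By the multipole expansion, nucleus $j$ contributes

$$-\eta(u)\,\frac{2Z_jY(\hat x_j)}{2l+1}\,\frac{\min(u,r_j)^l}{\max(u,r_j)^{l+1}} .$$

So $v$ is continuous and piecewise $C^2$, and nucleus $j$ makes $v'$ jump by $2Z_jY(\hat x_j)/r_j^2$. Two integrations by parts show that $D^2$ replaces $v$ by

$$(2+u\,\partial_u)^2v=\sum_{j\ge1}2Z_jY(\hat x_j)\,\delta(u-r_j)+v_{\rm reg}(u),$$

where $v_{\rm reg}$ is bounded and has compact support. By (5),

$$k\,D^2J^B=-2\sum_{j\ge1}Z_jY(\hat x_j)\sin2kr_j-\int v_{\rm reg}(u)\sin2ku\,du+O(K^{-1}\ln K).$$

The window average of $2\sin2kr\,\sin2ku$ is $1+O(K^{-1})$ at $u=r$. For all $u\ge0$ it is $\lesssim(1+K|u-r|)^{-2}$. Hence $v_{\rm reg}$ contributes $O(K^{-1})$, and (20) gives

$$M_rJ_{lm}=-\sum_{j:\,r_j=r}Z_jY_{lm}(\hat x_j)+O(K^{-1/3}\ln K). \tag{21}$$

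Inserting (21) in (2) and using the addition theorem proves (11) with $w_l$ in place of $C_l$.

*Step 6: normalisation.* Apply $D^2$ in both variables to $C_l-w_l=w_l(1/w_0-1)$. Every resulting term contains a $J$ differentiated in $k$ and a $J$ differentiated in $k'$. By (20), these two factors give $O(K^{-2}\ln^2K)$.

By (16) and (20), each term also has a further factor $O(K^{-1/2})$. If no derivative falls on $1/w_0-1$, it is that factor. Otherwise some derivative, say in $k$, falls on $w_0$, and the further factor is the $J_{lm}(k)$ of $w_l$ or one of its derivatives.

Thus $M_rM'_{r'}(C_l-w_l)=O(K^{-1/2}\ln^2K)$, which proves (11). For fixed $k'$ we have $w_0=\langle J_{00}(k')\rangle+O(K^{-1/2})$. The same argument in $k$ alone, together with (21), proves (12).

*Step 7: a finite energy range.* The operator $G_0V$ is compact on continuous functions on the ball of radius $R$, and it is entire in $k$. For a real, compactly supported, square integrable $V$ that is Hölder continuous away from finitely many points, $1+G_0V$ is invertible at every $k>0$ [20]. Hence the $w_l$ are real analytic for $k,k'>0$.

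Suppose two mixtures have equal $C_l$ on an open set. Then $w_l\tilde w_0-\tilde w_lw_0$ vanishes identically, where the tilde marks the second mixture. Their data therefore agree at high energies, and (11) gives $T_l=\tilde T_l$. ∎

**5. An example and the experimental requirements**

For a single cluster type with a shell of $z$ equal atoms, $T_l(r,r)=a^2z^2Q_l^2$. Here $Q_l$ is the bond-orientational order parameter of Steinhardt et al. [21]. Our inversions therefore give these parameters for the selected element directly.

Take twelve neighbours at one distance. The sums $\sum_{ij}P_l(\hat x_i\cdot\hat x_j)$ are:

| Shell | $l=4$ | $l=6$ |
|---|---|---|
| fcc (cuboctahedron) | 21/4 | 1521/32 |
| icosahedron | 0 | 1584/25 |

In single scattering the two shells have the same orientation-averaged hologram. They are told apart by $C_4$, which vanishes identically for the icosahedron but not for the fcc shell.

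The price is a small signal. If $\mathcal N$ counts are collected over all directions, the mean of $P_l(\cos\theta)$ is an unbiased estimate of $C_l$. Its variance is at most $(1+\max C)/[(2l+1)\mathcal N]$.

For an order-of-magnitude estimate, (5) and (6) give $C_6\sim50\,(f/kr^2)^2$ for either shell, where $f$ is the scattering amplitude and $k\approx k'$. With $r=2.5$ Å:

| Wave | $f$ | $k$ | $C_6$ | Counts for unit signal-to-noise at one $(k,k')$ |
|---|---|---|---|---|
| hard x-rays | $10\,r_e$ | 4 Å⁻¹ | $6\times10^{-9}$ | $2\times10^{15}$ |
| electrons | 0.5 Å | 8 Å⁻¹ | $5\times10^{-3}$ | $3\times10^{3}$ |

These rough figures omit thermal damping and backgrounds. The model also omits polarisation, attenuation and the shape of a macroscopic sample, all of which add angular structure. The x-ray experiment would need extreme control of systematic errors. Electrons give a much larger signal, although isotropic excitation is a stronger idealisation for them.

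The statements about narrow energy ranges rest on analytic continuation. They establish uniqueness but do not bound the effect of noise. The quantitative statements are (8), (11) and (12).

**6. Conclusions**

What is gained by using the two holographic modes together? Identical and identically oriented environments, the first condition of [1], are no longer needed to obtain bond angles around a selected element.

For weak scattering, the angular part of the triplet correlation follows from an explicit formula for arbitrary disorder. For finite mixtures of point atoms, one fluorescence line suffices. For Coulomb nuclei, the reconstruction holds with the object–object term and every order of multiple scattering included. In the last two cases, distinct neighbour distances allow inequivalent sites to be separated and their full 3D geometries to be recovered, up to rotation and reflection. When distances coincide, the weighted list of bond lengths and angles is still obtained. These are results for the stated models, and an experimental test remains to be made.
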